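\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{brule}{Branching Rule}
\newtheorem*{rulezero}{Rule 0}

\newcommand{\MLCE}{\textsc{MLCE}}
\newcommand{\MLCELong}{\textsc{Multi-Layer Cluster Editing}}
\newcommand{\HS}{\textsc{Hitting Set}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\Wone}{\textsf{W[1]}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\step}[1]{\par\smallskip\textit{#1}}

\title{Cluster Editing for Multi-Layer Graphs:\\ Single-Exponential in the Edits, Hitting Set in the Marks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MLCELong, each of $\ell$ graphs on a common set of $n$ vertices is to be turned into a disjoint union of cliques by at most $k$ edge modifications, so that the results coincide outside a set of at most $d$ marked vertices. Chen, Molter, Sorge, and Such\'y solved this problem in $k^{O(k+d)}n^3\ell$ time. We give a deterministic algorithm with running time $2^{O(k)}(2k+2)^d\,s$, where $s$ is the input size. The base $2k+2$ has a structural reason: for every fixed~$k$, the problem is equivalent to $(2k+2)$-\HS\ with budget~$d$. We also give conditional lower bounds for both exponential factors. Time $2^{o(k)}s^{O(1)}$ for $d=0$ would imply $\FPT=\Wone$. Time $2^{O(k+d)}s^{O(1)}$, or time $2^{O(k)}(k+2)^{(1-\varepsilon)d}s^{O(1)}$, would yield exponentially faster algorithms for CNF-SAT with clauses of unbounded width. No lower bound relies on the Exponential Time Hypothesis.
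\end{abstract}

\section{Introduction}

A \emph{cluster graph} is a disjoint union of cliques, called its \emph{clusters}. \textsc{Cluster Editing} asks whether at most $k$ edge additions and deletions turn a given graph into a cluster graph~\cite{BBC}. A search tree with $3^k$ leaves solves it, and much work has gone into faster algorithms and small kernels (e.g.~\cite{CaoChen,FS,GGHN}).

Often the same objects are related in several ways at once, and one wants a clustering that suits all of these relations~\cite{KimLee}. Chen, Molter, Sorge, and Such\'y~\cite{CMSS} formalized this task as \MLCELong. Their main theorem solves it in $k^{O(k+d)}n^3\ell$ time, and to our knowledge this bound has not been improved. It charges a factor $k^{O(1)}$ for every edit and for every marked vertex. We show that a constant factor per edit and a factor $2k+2$ per marked vertex suffice, and we give evidence that neither can be lowered substantially.

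\subparagraph{\MLCELong\ (\MLCE).}
For graphs $G$ and $H$ on the same vertex set, let $G\sd H$ be the set of vertex pairs that are an edge in exactly one of them. We write $[\ell]=\{1,\dots,\ell\}$.

\begin{center}
\begin{minipage}{0.9\linewidth}
\MLCELong\ (\MLCE)\\
\textbf{Input:} Graphs $G_1=(V,E_1),\dots,G_\ell=(V,E_\ell)$, the \emph{layers}, and integers $k,d\ge0$.\\
\textbf{Question:} Are there a set $D^\star\subseteq V$ of at most $d$ \emph{marked} vertices and cluster graphs $H_1,\dots,H_\ell$ on $V$ such that $|G_i\sd H_i|\le k$ and $H_i[V\setminus D^\star]=H_1[V\setminus D^\star]$ for all $i\in[\ell]$?
\end{minipage}
\end{center}

\noindent We call $(D^\star,H_1,\dots,H_\ell)$ a \emph{solution}. We put $n=|V|$. The layers are given by adjacency lists, so the input size is $s=\sum_i(n+|E_i|)\le \ell n^2$.

Our main result (Theorem~\ref{thm:main}) is an algorithm with running time
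\[
2^{O(k)}\cdot(2k+2)^d\cdot s .
\]
Table~\ref{tab:results} gives an overview. The algorithm maintains a guess for the common clustering and repairs it by branching. Two combinatorial facts keep the search tree small.

The first concerns the edits. Suppose that the guess is wrong on $b$ vertex pairs and fails in some layer. We weight the induced three-vertex paths through marked vertices by the inverse degree of their center. A rounding argument then shows that the errors carry an $\Omega(b^2/k^2)$ fraction of the total weight. Hence correcting one error costs a factor $O(k^2/b^2)$, and the product of these factors over $b=1,\dots,k$ is $2^{O(k)}$.

The second concerns the marks. If a clustering of some of the vertices cannot be extended to a layer within $k$ edits, then already its restriction to at most $2k+2$ vertices cannot be extended. So once the guess is right, what remains is an instance of \HS\ with sets of size at most $2k+2$.

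This connection works in both directions. \MLCE\ contains $(2k+2)$-\HS\ with budget~$d$, and for fixed $k$ it reduces to $(d+1)^{O(1)}$ instances of that problem (Theorem~\ref{thm:hs}). For growing $k$ we prove lower bounds (Theorem~\ref{thm:lower}). Unless $\FPT=\Wone$, the factor $2^{O(k)}$ cannot be replaced by $2^{o(k)}$. Under hypotheses on CNF-SAT, the factor $(2k+2)^d$ can be replaced neither by $2^{O(d)}$ nor by $(k+2)^{(1-\varepsilon)d}$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Case & Chen et al.~\cite{CMSS} & This paper & Barrier\\
\hline
general & $k^{O(k+d)}n^3\ell$ & $2^{O(k)}(2k+2)^d s$ & $2^{O(k)}(k+2)^{(1-\varepsilon)d}$ [Thm~\ref{thm:lower}]\\
$d=O(k/\log k)$ & $k^{O(k)}n^3\ell$ & $2^{O(k)}s$ & $2^{o(k)}$ [Thm~\ref{thm:lower}]\\
fixed $k$ & $2^{O(d)}n^3\ell$ & $(d+1)^{O(1)}(s+T)$ & $(2k+2)$-\HS\ [Thm~\ref{thm:hs}]\\
\hline
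\end{tabular}
\caption{Running times for \MLCE. Here $T$ is the time needed for an instance of $(2k+2)$-\HS\ with budget $d$ and size $(d+1)^{O(1)}$. The first two barriers are conditional.}
\label{tab:results}
\end{table}

\subparagraph{Related Work.}
The closest earlier result is Theorem~1 of Chen et al.~\cite{CMSS}. Like them, we branch on marking vertices and on changing pairs in all layers at once, and we follow their terminology of good constraints and safe rules. We use neither their greedy start nor their kernel-based branching rule.

The case $d=0$ resembles binary \textsc{Closest String} with radius~$k$. For that problem, Ma and Sun~\cite{MaSun} improved the $k^{O(k)}$ bound of Gramm et al.~\cite{GNR} to $2^{O(k)}$; see Fischer and Habib~\cite{FH} for recent progress. We borrow the idea of Ma and Sun that a violated input must reveal many of the remaining errors. Their argument does not apply directly. Marked vertices are placed anew in each layer, so changing one pair of unmarked vertices can save many edits elsewhere, and the marked vertices are not known in advance. The exchange step in our Lemma~\ref{lem:helly} adapts the edge-cut argument behind the linear kernel of Cao and Chen~\cite{CaoChen}.

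Preprints of OpenAI and Anthropic from 2026 report subexponential algorithms for \textsc{3-SAT} (see~\cite{FS,KPSXZ}), so we do not assume the Exponential Time Hypothesis. These algorithms lead to subexponential parameterized algorithms for \textsc{Cluster Editing}~\cite{FS,KPSXZ} and for \HS\ with sets of bounded size~\cite{KPSXZ}. Only Corollary~\ref{cor:fixed}(ii) uses them. Our lower bounds combine known devices: the row structure of the $k\times k$ problems of Lokshtanov et al.~\cite{LMS}, Schuler's width reduction~\cite{Schuler}, and short encodings of cliques as used by Molter~\cite{Molter}.

\section{Basic Observations and Small Obstructions}\label{sec:basic}

We work on a word RAM and assume $d\le n$ and $k\le n^2$. For a graph $G$ and a set $F$ of vertex pairs, $G\oplus F$ arises from $G$ by \emph{flipping} the pairs in $F$, that is, by reversing their adjacency. A graph is a cluster graph if and only if it has no induced path $P_3$ on three vertices, and such a path can be found in linear time (see~\cite{CMSS}). Two graphs \emph{agree} on a vertex set if it induces the same subgraph in both.

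\begin{defi}[Obstruction]
Let $G$ and $X$ be graphs on $V$. A set $R\subseteq V$ is an \emph{obstruction} for $(G,X)$ if no cluster graph $H$ on $V$ with $|G\sd H|\le k$ agrees with $X$ on $R$.
\end{defi}

Supersets of obstructions are obstructions. The following is immediate from the definitions.

\begin{obs}\label{obs:basic}
Let $X$ be a graph on $V$ and $|D|\le d$. If $V\setminus D$ is an obstruction for none of $(G_1,X),\dots,(G_\ell,X)$, then there is a solution with marked set $D$.
\end{obs}

We show that minimal obstructions are small.

\begin{lemma}\label{lem:helly}
Let $R$ be an inclusion-minimal obstruction for $(G,X)$ such that $X[R]$ is a cluster graph, and let $P=G[R]\sd X[R]$. Then $|R|\le 2k+2$. If $|P|\le k$, then $|R|\le 2k$.
\end{lemma}

\begin{proof}
If $|P|>k$, then the endpoints of any $k+1$ pairs of $P$ form an obstruction, so $|R|\le2k+2$. Now let $|P|\le k$. If every vertex of $R$ lies in a pair of $P$, then $|R|\le2k$. So let $z\in R$ lie in no pair of~$P$.

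By minimality, for each $u\in R$ there is a cluster graph $H^u$ with $|G\sd H^u|\le k$ that agrees with $X$ on $R\setminus\{u\}$. It does not agree with $X$ on $R$. Put $H=H^z$ and $M=G\sd H$. For a cluster $S$ of $H$, let $M_{\rm in}$ and $M_{\rm out}$ be the sets of pairs of $M$ with two endpoints and with exactly one endpoint in $S$, respectively. Put $\load(S)=2|M_{\rm in}|+|M_{\rm out}|$. The loads of all clusters sum to $2|M|\le 2k$. Hence it suffices to show $\load(S)\ge|A|$ whenever $A=S\cap R$ is nonempty.

\step{Case 1: $A$ is not a cluster of $X[R]$.} Then each $x\in A$ has different neighborhoods in $H[R]$ and $X[R]$, so it lies in a pair of $H[R]\sd X[R]$. This pair contains $z$. Thus it is not in $P$, and therefore it is in $M$. This gives $\load(S)\ge|A|$.

\step{Case 2: $A$ is a cluster of $X[R]$.} Suppose that $\load(S)\le|A|-1$, and pick $u\in A$. Let $H'$ be the disjoint union of $H^u[V\setminus S]$ and the clique on $S$. This cluster graph agrees with $X$ on $R$.

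Let $F=H^u\sd H'$. Every pair of $F$ meets $S$. Let $F_{\rm in}$ consist of those inside $S$, and put $F_{\rm out}=F\setminus F_{\rm in}$. We claim $|F_{\rm in}|\ge|A|-1$. This is trivial if $|A|=1$. Otherwise $A\setminus\{u\}$ is a cluster of $H^u[R\setminus\{u\}]$. If $u$ had an $H^u$-neighbor in it, then $H^u$ would agree with $X$ on $R$. So all pairs between $u$ and $A\setminus\{u\}$ are in $F_{\rm in}$.

The graphs $H'$ and $H$ coincide on all pairs that meet $S$. Using $|F_{\rm out}|-2|F_{\rm out}\cap M|\ge-|M_{\rm out}|$, we get
\[
|G\sd H^u|-|G\sd H'|=|F|-2|F\cap M|\ge|F_{\rm in}|-2|M_{\rm in}|-|M_{\rm out}|\ge |A|-1-\load(S)\ge0 .
\]
Hence $|G\sd H'|\le k$, which contradicts $R$ being an obstruction.
\end{proof}

Small obstructions can also be found quickly.

\begin{lemma}\label{lem:find}
Let $G$ and $X$ be graphs on $V$ and let $U\subseteq V$ be such that $X[U]$ is a cluster graph. In $2^{O(k)}(n+|E(G)|+|E(X)|)$ time one can find either a cluster graph showing that $U$ is not an obstruction for $(G,X)$, or an obstruction $R\subseteq U$ with $|R|\le2k+2$. If $|G[U]\sd X[U]|\le k$, then this obstruction has $|R|\le2k$.
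\end{lemma}

\begin{proof}
Compute $P=G[U]\sd X[U]$. If $|P|>k$, return the endpoints of $k+1$ of its pairs. Otherwise run the following search, starting from $G\oplus P$ with budget $k-|P|$. If the current graph is a cluster graph, return it. If not, find an induced $P_3$. If the budget is positive, branch on flipping each pair of this $P_3$ that is not contained in $U$, at a cost of one. Every cluster graph that agrees with $X$ on $U$ differs from the current graph in one of these pairs. Hence the search fails if and only if $U$ is an obstruction. It has $O(3^k)$ nodes.

Suppose that it fails. Let $R_0$ consist of the vertices of $U$ that lie in a pair of $P$ or in one of the $P_3$s found, so $|R_0|=O(3^k)$. The failed search is also a valid run of the search for $R_0$ in place of $U$. Thus $R_0$ is an obstruction. Go through its vertices once, and delete a vertex whenever the search shows that the remaining set is still an obstruction. The result is a minimal obstruction, which has at most $2k$ vertices by Lemma~\ref{lem:helly}.
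\end{proof}

When solving \MLCE, we make two assumptions. First, $G_1$ is a layer with the fewest edges. Second, every layer is within $k$ edits of some cluster graph; otherwise there is no solution. Lemma~\ref{lem:find} with $U=\emptyset$ checks this. All graphs $X$ that we consider will satisfy $|X\sd G_1|\le k$. This has two consequences. Applying Lemma~\ref{lem:find} to all layers takes $2^{O(k)}s$ time in total. Moreover, if $X$ is not a cluster graph, then $k\ge1$.

\section{\MLCELong\ (\MLCE)}\label{sec:algo}

This section proves our main result.

\begin{theorem}\label{thm:main}
\MLCE\ can be solved deterministically in $2^{O(k)}\cdot(2k+2)^d\cdot s$ time and polynomial space. For a yes-instance, a solution is found within the same bounds.
\end{theorem}

The algorithm is recursive. Each call receives a \emph{constraint} $(D,X,b)$, which consists of a set $D\subseteq V$ with $|D|\le d$, a graph $X$ on $V$, and an integer $b\in\{0,\dots,k\}$. We always write $U=V\setminus D$.

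\begin{defi}[Good Constraint]
Given a solution $(D^\star,H_1,\dots,H_\ell)$, a pair of vertices of $V\setminus D^\star$ is \emph{wrong} if it belongs to $X\sd H_1$, or equivalently to every $X\sd H_i$. The constraint $(D,X,b)$ is \emph{good} if there is a solution with $D\subseteq D^\star$ for which exactly $b$ pairs are wrong. Such a solution is a \emph{witness}.
\end{defi}

We start the algorithm on $(\emptyset,G_1,b)$ for each $b\in\{0,\dots,k\}$. For a yes-instance, one of these constraints is good.

A branching rule lists new constraints of two kinds. To \emph{mark} a nonempty set $T\subseteq U$ means to list $(D\cup T,X,b)$. To \emph{flip} a nonempty set $F$ of pairs means to list $(D,X\oplus F,b-|F|)$. We omit the constraint if $|D\cup T|>d$ or $|F|>b$, respectively. The algorithm recurses on all listed constraints and returns \texttt{true} if one of the calls does.

A rule is \emph{safe} if, applied to a good constraint, it lists a good constraint. To prove safeness, it suffices to fix a witness and show that the rule marks a subset of $D^\star$ or flips a set of wrong pairs. The first rule ends the recursion.

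\begin{rulezero}
If $U$ is an obstruction for none of $(G_1,X),\dots,(G_\ell,X)$, then return \texttt{true}.
\end{rulezero}

\begin{brule}\label{rule:p3}
If $X[U]$ contains an induced $P_3$, then mark each of its three vertices and flip each of its three pairs, in six separate branches.
\end{brule}

\begin{lemma}\label{lem:safe1}
Branching Rule~\ref{rule:p3} is safe.
\end{lemma}

\begin{proof}
If the $P_3$ avoids $D^\star$, then one of its pairs is wrong, because $H_1$ has no induced $P_3$.
\end{proof}

From now on suppose that neither rule applies. Then $X[U]$ is a cluster graph, and we can fix a layer $G=G_i$ such that $U$ is an obstruction for $(G,X)$. Put $P=G[U]\sd X[U]$. There are two more rules, one for large $b$ and one for small $b$.

The rule for large $b$ is based on a weighting of the vertex pairs. Let $\mathcal A$ be the set of clusters of $X[U]$. For $v\in D$, let $N_v$ be the set of neighbors of $v$ in $G$ that lie in $U$. For a pair $e\subseteq U$ define
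\[
\omega_v(e)=
\begin{cases}
1/|A| & \text{if $e\subseteq A$ for some $A\in\mathcal A$ and $|e\cap N_v|=1$,}\\
1/|N_v| & \text{if $e\subseteq N_v$ and $e$ meets two clusters of $\mathcal A$,}\\
0 & \text{otherwise.}
\end{cases}
\]
Put $\omega(e)=[e\in P]+\sum_{v\in D}\omega_v(e)$, where $[e\in P]$ is $1$ if $e\in P$ and $0$ otherwise. Weights of sets of pairs are sums, and $W$ denotes the total $\omega$-weight. The next lemma is the core of the algorithm.

\begin{lemma}\label{lem:weights}
Let $H$ be a cluster graph on $V$ with $|G\sd H|\le k$, and let $B=H[U]\sd X[U]$. If $1\le b\le\min\{|B|,k\}$, then $\omega(B)>0$ and
\[
\omega(B)\ge\frac{b^2}{128k^2}\,W .
\]
\end{lemma}

\begin{proof}
Let $c$ be the minimum of $|G\sd Y|$ over all cluster graphs $Y$ on $V$ that agree with $X$ on $U$. Since $U$ is an obstruction, $c>k$. We bound $W$ from above and $\omega(B)$ from below in terms of $c$.

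\step{The total weight.} Let $Y$ attain $c$. For $v\in D$, the set $A_v$ of $Y$-neighbors of $v$ in $U$ is empty or belongs to $\mathcal A$. We have $c\ge|P|+\sum_{v\in D}|N_v\sd A_v|$, where $\sd$ denotes the symmetric difference. Every pair with $\omega_v(e)>0$ contains a vertex of $N_v\sd A_v$. The pairs that contain a given vertex have total $\omega_v$-weight at most $2$, namely at most $1$ for each of the two nonzero cases. Hence
\begin{equation}\label{eq:total}
W\le2c .
\end{equation}

\step{Repairing $H$.} We now turn $H$ into a cluster graph that agrees with $X$ on $U$. Call the clusters of $H[D]$ \emph{groups}. For a group $Q$, let $C_Q$ be the set of vertices of $U$ in the $H$-cluster of $Q$. The sets $C_Q$ are pairwise disjoint. For $S\subseteq U$ define the \emph{gain}
\[
g_Q(S)=\sum_{v\in Q}\bigl(2|S\cap N_v|-|S|\bigr).
\]
It is additive in $S$. If the vertices of $U$ that share a cluster with $Q$ are exactly those in $S$, then the number of edits between $Q$ and $U$ is $\sum_{v\in Q}|N_v|-g_Q(S)$. We shall keep the groups and match them to clusters of $\mathcal A$, losing little gain. For $v\in Q$ and $A\in\mathcal A$ put
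\[
n_{v,A}=|C_Q\cap A\cap N_v|,\qquad t_v=\sum_{A\in\mathcal A}n_{v,A},\qquad x_v=t_v-\max_{A\in\mathcal A}n_{v,A}.
\]
Let $B^-=B\cap E(X)$ and $B^+=B\setminus E(X)$.

\step{One cluster per group.} Call $A\in\mathcal A$ \emph{positive} for $Q$ if $g_Q(C_Q\cap A)>0$. Let $A_Q$ be a positive cluster that maximizes $|C_Q\cap A_Q|$, and put $A_Q=\emptyset$ if there is none. We claim that
\begin{equation}\label{eq:one}
g_Q(C_Q)\le g_Q(C_Q\cap A_Q)+2\sum_{v\in Q}x_v .
\end{equation}
This is clear if no cluster is positive. Otherwise consider a positive cluster $A\ne A_Q$. Put $m=|C_Q\cap A|$ and $\theta=m/|C_Q\cap A_Q|\le1$. Then
\[
g_Q(C_Q\cap A)\le g_Q(C_Q\cap A)+\theta\,g_Q(C_Q\cap A_Q)
=2\sum_{v\in Q}\bigl(n_{v,A}+\theta\, n_{v,A_Q}-m\bigr).
\]
Both $n_{v,A}$ and $\theta\,n_{v,A_Q}$ are at most $m$, so each summand is at most $\min\{n_{v,A},n_{v,A_Q}\}$. Furthermore,
\[
\sum_{A\ne A_Q}\min\{n_{v,A},n_{v,A_Q}\}\le x_v .
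\]
Indeed, if $A_Q$ maximizes $n_{v,A}$, then bound each term by $n_{v,A}$. If another cluster does, then bound its term by $n_{v,A_Q}$ and all other terms by $n_{v,A}$. Summing over the positive clusters gives~\eqref{eq:one}.

\step{One group per cluster.} Each $A\in\mathcal A$ picks one of its vertices uniformly at random. If this vertex lies in $C_Q$ for a group $Q$ with $A_Q=A$, then we join $Q$ and $A$ into one cluster. Every group and every cluster is joined at most once. The others remain clusters of their own. This yields a random cluster graph $Z$ with $Z[U]=X[U]$ and $Z[D]=H[D]$.

Consider a group $Q$ with $A=A_Q\ne\emptyset$. Its expected gain in $Z$ is $\frac{|C_Q\cap A|}{|A|}\,g_Q(A)$. For $v\in Q$, split $A$ into four parts of sizes
\[
p_{11}=|A\cap C_Q\cap N_v|,\quad p_{10}=|(A\cap C_Q)\setminus N_v|,\quad p_{01}=|(A\cap N_v)\setminus C_Q|,\quad p_{00}=|A\setminus(C_Q\cup N_v)|.
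\]
The contribution of $v$ to $g_Q(C_Q\cap A)$ exceeds its contribution to the expected gain by
\[
2\Bigl(p_{11}-\frac{(p_{11}+p_{10})(p_{11}+p_{01})}{|A|}\Bigr)=\frac{2(p_{11}p_{00}-p_{10}p_{01})}{|A|}\le2\,\omega_v(B^-).
\]
The inequality holds because the $p_{11}p_{00}$ pairs between the first and the last part are edges of $X$, are non-edges of $H$, and have $\omega_v$-weight $1/|A|$.

Inside $U$, the graph $Z$ makes $|P|$ edits and $H$ makes $|P|+|B|-2|P\cap B|$ edits. Inside $D$ they make the same edits. Since $c$ is at most the expectation of $|G\sd Z|$, we obtain with~\eqref{eq:one} that
\begin{equation}\label{eq:repair}
c\le k-|B|+2|P\cap B|+2\sum_{v\in D}\omega_v(B^-)+2\sum_{v\in D}x_v .
\end{equation}

\step{Bounding $x_v$.} Put $\eta=b/(4k)\le1$. For $v\in Q$, let $a_v=|N_v\setminus C_Q|$, so that $|N_v|=t_v+a_v$. The graph $H$ deletes $a_v$ edges between $v$ and $U$, so $\sum_v a_v\le k$. We claim that
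\begin{equation}\label{eq:x}
x_v\le\frac4\eta\,\omega_v(B^+)+\eta\,a_v .
\end{equation}
If $t_v\le\eta a_v$, this follows from $x_v\le t_v$. Otherwise $t_v>0$ and $|N_v|\le2t_v/\eta$. For each of the $t_v$ vertices of $C_Q\cap N_v$, at least $x_v$ vertices of this set lie in other clusters of $\mathcal A$. This gives at least $t_vx_v/2$ pairs in $B^+$ of $\omega_v$-weight $1/|N_v|$. Hence $\omega_v(B^+)\ge\eta x_v/4$, proving~\eqref{eq:x}.

\step{Conclusion.} Inserting~\eqref{eq:x} into~\eqref{eq:repair} gives
\[
c\le k-b+2\eta k+\frac8\eta\,\omega(B)=k-\frac b2+\frac{32k}{b}\,\omega(B).
\]
As $c>k$ and $b\le k$, we have $c-k+b/2\ge\frac{b}{2k}\,c$. Therefore $\omega(B)\ge\frac{b^2}{64k^2}\,c>0$, and~\eqref{eq:total} finishes the proof.
\end{proof}

Lemma~\ref{lem:weights} suggests sampling a pair according to its weight. The next lemma lets us branch deterministically instead.

\begin{lemma}\label{lem:prefix}
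Let $m\ge1$ items have weights $w_1\ge\dots\ge w_m>0$, and let $T\subseteq[m]$ carry at least a $1/\alpha$ fraction of the total weight. Then for some $j\ge1$, at least $j$ elements of $T$ are at most $\alpha j$.
\end{lemma}

\begin{proof}
Put $w_{m+1}=0$. The weight of $T$ is $\sum_h(w_h-w_{h+1})\,|T\cap[h]|$, and the total weight is $\sum_h(w_h-w_{h+1})\,h$. Hence $|T\cap[h]|\ge h/\alpha$ for some $h\in[m]$. Take $j=|T\cap[h]|$.
\end{proof}

For the running time we use the integer weights
\[
\hat\omega(e)=n\,[e\in P]+\sum_{v\in D}\lceil n\,\omega_v(e)\rceil .
\]
Each nonzero $\omega_v(e)$ is at least $1/n$, so $n\,\omega(e)\le\hat\omega(e)\le2n\,\omega(e)$. The weight of a vertex $u\in U$ is $\hat\omega(u)=\sum_{e\ni u}\hat\omega(e)$. For $b\ge 1$ put $\alpha(b)=1024k^2/b^2$.

\begin{brule}\label{rule:large}
If $b>100\sqrt k$, then sort the pairs of positive weight, and separately the vertices of positive weight, by nonincreasing $\hat\omega$.
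\begin{enumerate}
\item For each $j\in[b]$, flip each set of $j$ pairs among the first $\lfloor\alpha(b)j\rfloor$ pairs.
\item For each $j\in[d-|D|]$, mark each set of $j$ vertices among the first $\lfloor\alpha(b)j\rfloor$ vertices.
\end{enumerate}
If a list is shorter than $\lfloor\alpha(b)j\rfloor$, use all of it.
\end{brule}

\begin{lemma}\label{lem:safe2}
Branching Rule~\ref{rule:large} is safe.
\end{lemma}

\begin{proof}
Fix a witness and let $B=H_i[U]\sd X[U]$. This set contains the $b$ wrong pairs, and each of its other pairs meets $D^\star\setminus D$. By Lemma~\ref{lem:weights}, the total $\hat\omega$-weight of the pairs is positive, and $B$ carries at least a $b^2/(256k^2)=4/\alpha(b)$ fraction of it.

If the wrong pairs carry at least half of the weight of $B$, then by Lemma~\ref{lem:prefix} the first step flips a set of wrong pairs. Otherwise the pairs that meet $D^\star\setminus D$ carry at least a $2/\alpha(b)$ fraction of the pair weight. The total vertex weight is twice the total pair weight, so $D^\star\setminus D$ carries at least a $1/\alpha(b)$ fraction of the vertex weight. By Lemma~\ref{lem:prefix}, the second step marks a subset of $D^\star$.
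\end{proof}

When $b$ is small, we can afford a factor $k^{O(1)}$ per flip. It would be enough to branch on a small obstruction if we aimed at the base $2k+3$. The case distinction below obtains the base $2k+2$ by saving a little on the marks while $b\ge1$. Note that $b\ge1$ implies $k\ge1$.

\begin{brule}\label{rule:small}
If $b\le100\sqrt k$, then apply the matching case. Each marking and each flip is a separate branch.
\begin{enumerate}
\item If $b=0$ or $|P|\le k$, then compute an obstruction $R\subseteq U$ for $(G,X)$ by Lemma~\ref{lem:find}. Mark each vertex of $R$ and flip each pair in $R$.
\item If $b\ge1$ and $|P|=k+1$, then flip each pair of $P$. Choose $k$ pairs of $P$ and mark each of their endpoints.
\item If $b\ge1$ and $|P|\ge k+2$, then choose a set $\Gamma$ of $k+2$ pairs of $P$ and flip each of them.
\begin{enumerate}
\item If two pairs of $\Gamma$ intersect, then choose $k+1$ pairs of $\Gamma$ including these two, and mark each of their endpoints.
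\item Otherwise mark each set of two vertices taken from two different pairs of $\Gamma$.
\end{enumerate}
\end{enumerate}
\end{brule}

\begin{lemma}\label{lem:safe3}
Branching Rule~\ref{rule:small} is safe.
\end{lemma}

\begin{proof}
Fix a witness. In Case~1, the graph $H_i$ does not agree with $X$ on $R$. So $R$ meets $D^\star$ or contains a wrong pair.

For the other cases, note that a pair $e\subseteq V\setminus D^\star$ belongs to $G\sd H_i$ if and only if exactly one of the following holds: $e\in P$, or $e$ is wrong.

In Case~2, assume that no pair of $P$ is wrong. Since $b\ge1$, there is a wrong pair outside $P$, and it belongs to $G\sd H_i$. If the $k$ chosen pairs avoided $D^\star$, they would belong to $G\sd H_i$ as well, exceeding the budget. So one of their endpoints is in $D^\star$.

In Case~3, assume that no pair of $\Gamma$ is wrong. Then at most $k$ pairs of $\Gamma$ avoid $D^\star$, so at least two meet it. In both subcases, one of the marked sets is therefore contained in $D^\star$.
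\end{proof}

The algorithm applies the first applicable rule among Rule~0 and Branching Rules~\ref{rule:p3}, \ref{rule:large}, and~\ref{rule:small}. Some rule is always applicable. At most $k$ pairs are flipped along any branch, so $|X\sd G_1|\le k$ holds throughout, as promised in Section~\ref{sec:basic}.

\begin{lemma}\label{lem:correct}
One of the initial calls returns \texttt{true} if and only if the input is a yes-instance.
\end{lemma}

\begin{proof}
If Rule~0 applies, then there is a solution by Observation~\ref{obs:basic}, and Lemma~\ref{lem:find} computes it. Conversely, for a yes-instance some initial constraint is good. By Lemmas~\ref{lem:safe1}, \ref{lem:safe2}, and~\ref{lem:safe3}, a good constraint is accepted by Rule~0 or leads to another good constraint. The nonnegative integer $b+d-|D|$ decreases in each step, so Rule~0 eventually applies.
\end{proof}

\begin{lemma}\label{lem:time}
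The algorithm runs in $2^{O(k)}(2k+2)^d\,s$ time and polynomial space.
\end{lemma}

\begin{proof}
For $a\in[k]$ put
\[
\phi(a)=\begin{cases}12k^3&\text{if }a\le100\sqrt k,\\ 9\,\alpha(a)&\text{if }a>100\sqrt k.\end{cases}
\]
In the second case $\phi(a)<k$. Hence $\phi$ is nonincreasing, and it is at least $12$. Let $\Phi(b)=\prod_{a=1}^b\phi(a)$. For $k=0$ this product is empty. For $k\ge1$, the bound $k!\ge(k/\mathrm e)^k$ gives
\[
\Phi(b)\le\Phi(k)\le(12k^3)^{100\sqrt k}\cdot9216^k\Bigl(\frac{k^k}{k!}\Bigr)^2=2^{O(k)}.
\]
Put $\lambda=2k+2$ and give the constraint $(D,X,b)$ the measure $\mu=\Phi(b)\,\lambda^{d-|D|}\ge1$. Marking $j$ vertices divides the measure by $\lambda^j$. Flipping $j$ pairs divides it by at least $\phi(b)^j$.

\step{Size of the search tree.} We claim that the measures of the children of a node sum to at most the measure of the node. We bound the ratio of the two for each rule.

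Branching Rule~\ref{rule:p3} applies only if $k\ge1$. Its ratio is at most $3/\lambda+3/12\le1$.

In Branching Rule~\ref{rule:large}, each step lists at most $\binom{\lfloor\alpha(b)j\rfloor}{j}\le(3\alpha(b))^j$ sets of size $j$. We have $3\alpha(b)=\phi(b)/3<k/3$. Thus each step contributes at most $\sum_{j\ge1}3^{-j}=1/2$.

In Branching Rule~\ref{rule:small} with $b=0$, there are no flips and at most $2k+2=\lambda$ marks. Now let $b\ge1$. There are at most $3k^2$ flips, which contribute at most $1/(4k)\le1/\lambda$. In Cases~1, 2, and~3(a), at most $2k+1$ single vertices are marked, which contributes at most $1-1/\lambda$. In Case~3(b), the marks contribute at most
\[
\frac{4\binom{k+2}2}{\lambda^2}=\frac{k+2}{2k+2}\le1-\frac1\lambda .
\]
This proves the claim.

Each child has at most half the measure of its parent. By induction, a node of measure $\mu$ has a subtree with at most $2\mu-1$ nodes: with one child we get at most $\mu$ nodes, and with two or more we get at most $1+(2\mu-2)$. So the $k+1$ search trees have $2^{O(k)}(2k+2)^d$ nodes in total.

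The nodes with $b>100\sqrt k$ form the top parts of these trees, and they exist only if $k>10^4$. Only Branching Rules~\ref{rule:p3} and~\ref{rule:large} are applied there. The above estimates for these two rules then remain valid with $\lambda=k+1$. Hence there are only $2^{O(k)}(k+1)^d$ such nodes.

\step{Time per node.} We charge the construction of each child to that child. By Lemma~\ref{lem:find}, all other work at a node takes $2^{O(k)}s$ time, except for computing and sorting the weights.

For the weights, we scan for each $v\in D$ the edges of $X[U]$ and the pairs in $N_v$. The layer $G$ is within $k$ edits of a cluster graph $K$. Thus $|N_v|\le\deg_K(v)+k$ and $\deg_K(v)^2\le2(|E_i|+k)$, which gives $|N_v|^2=O(|E_i|+k^2)$. Together with $P$, we obtain a list of $O((d+1)(s+k^2))$ contributions. All numbers are polynomial in $n$, so radix sort lets us add them up and sort the results in linear time. This work occurs at $2^{O(k)}(k+1)^d$ nodes, and $(d+1)(k+1)^d\le(2k+2)^d$.

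A depth-first traversal that generates the children one at a time needs polynomial space.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:correct} and~\ref{lem:time}.

\section{Equivalence with Hitting Set}\label{sec:hs}

In $r$-\HS\ we are given a family of nonempty sets of size at most $r$ and a budget $d$. The question is whether some set of at most $d$ elements meets all of them. Branching on the elements of an unhit set solves this problem with $r^d$ leaves. We show that the factor $(2k+2)^d$ in Theorem~\ref{thm:main} is inherited from it.

\begin{theorem}\label{thm:hs}
\leavevmode
\begin{enumerate}
\item[(i)] An instance of $(2k+2)$-\HS\ with budget $d$ can be transformed into an equivalent instance of \MLCE\ with parameters $k$ and $d$, in time polynomial in its size and $k$.
\item[(ii)] Given an instance of \MLCE, one can compute in $(k+d+2)^{O(k^2+1)}\cdot s$ time a list of $(k+d+2)^{O(k^2+1)}$ instances of $(2k+2)$-\HS, each with budget $d$ and $(k+d+2)^{O(k+1)}$ sets, such that the input is a yes-instance if and only if one of them is.
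\end{enumerate}
\end{theorem}

As in~\cite{CMSS}, it is convenient to allow a separate edit budget $k_i$ for each layer.

\begin{lemma}\label{lem:budgets}
An instance with separate budgets $k_1,\dots,k_\ell\in\{0,\dots,k\}$ can be transformed into an equivalent instance of \MLCE\ with budget $k$ and the same $d$ by adding $3k$ vertices.
\end{lemma}

\begin{proof}
For each $j\in[k]$, add vertices $x_j,y_j,z_j$. Add the edge $\{x_j,y_j\}$ to all layers, and add the edge $\{y_j,z_j\}$ to layer $i$ if $j\le k-k_i$. A solution of the old instance extends by deleting all edges $\{y_j,z_j\}$. Conversely, layer $i$ has $k-k_i$ disjoint induced $P_3$s on the new vertices. So a solution of the new instance spends at most $k_i$ edits on pairs of old vertices, and it restricts to a solution of the old instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hs}(i)]
Pad each set to size exactly $2k+2$ with new elements that occur in no other set. This preserves the answer, since a new element in a hitting set can be exchanged for an old element of its set. Let $V$ be the resulting universe. Take an edgeless layer with budget $0$. For each set $S$, take a layer with budget $k$ whose edges form a perfect matching on $S$. Then apply Lemma~\ref{lem:budgets}.

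Let $D$ be a hitting set. In the layer of $S$, keep one edge that meets $D$ and delete the other $k$. All layers become cluster graphs that are edgeless on $V\setminus D$. Conversely, in any solution the first layer forces all $H_i$ to be edgeless on $V\setminus D^\star$. If $D^\star$ missed a set $S$, then the layer of $S$ would need $k+1$ deletions.
\end{proof}

For part~(ii), put $r=2k+2$ and fix a graph $X$ with $|X\sd G_1|\le k$. An \emph{$X$-obstruction} is an obstruction for some $(G_i,X)$. In $2^{O(k)}s$ time we can test whether a set $U$ is an $X$-obstruction and, if so, find an $X$-obstruction $R\subseteq U$ with $|R|\le r$. Indeed, if $X[U]$ has an induced $P_3$, then $k\ge1$ and we return its three vertices. Otherwise we use Lemma~\ref{lem:find}. By our assumption on the layers, $X$-obstructions are nonempty. A standard sunflower-type recursion now selects a few $X$-obstructions that represent all of them.

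\begin{lemma}\label{lem:rep}
With at most $(d+1)(rd+1)^r$ such tests, one can compute a family $\mathcal F(X)$ of at most that many $X$-obstructions, each of size at most $r$, with the following property. If $|D|\le d$ and $D$ meets all sets in $\mathcal F(X)$, then $V\setminus D$ is not an $X$-obstruction.
\end{lemma}

\begin{proof}
We use a recursive procedure with an argument $C\subseteq V$, initially empty. It sets $Z=\emptyset$ and performs up to $d+1$ rounds. Each round tests $V\setminus Z$. If this is not an $X$-obstruction, the loop is aborted. Otherwise we add the set $R$ returned by the test to $\mathcal F(X)$ and add $R\setminus C$ to $Z$. If the loop is aborted and $|C|<r$, the procedure calls itself on $C\cup\{z\}$ for each $z\in Z$. In that case $|Z|\le rd$, so there are at most $(rd+1)^r$ calls overall.

Suppose that $|D|\le d$ and that $V\setminus D$ is an $X$-obstruction. It contains an $X$-obstruction $R^\star$ with $|R^\star|\le r$. Among the calls with $C\subseteq R^\star$, take one with $|C|$ maximum. If its loop were aborted, then $R^\star$ would meet $Z$. As $Z$ is disjoint from $C$, there would be a call on a larger subset of $R^\star$. So the call finds $d+1$ sets $R$ whose parts $R\setminus C$ are pairwise disjoint. One of these parts avoids $D$, and so does $C$. Hence $D$ misses a set in $\mathcal F(X)$.
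\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hs}(ii)]
Build a tree of depth at most $k$ whose nodes are graphs $X$, with root $G_1$. At each node, output the instance $(\mathcal F(X),d)$. A node at depth less than $k$ has a child $X\oplus\{e\}$ for each pair $e$ that is contained in a set of $\mathcal F(X)$. The bounds on time and size follow from Lemma~\ref{lem:rep}.

If some output is a yes-instance, then so is the input, by Lemma~\ref{lem:rep} and Observation~\ref{obs:basic}. Conversely, fix a solution. At the root at most $k$ pairs are wrong. If $D^\star$ misses a set $R\in\mathcal F(X)$, then $R$ contains a wrong pair, and flipping it leads to a child with one wrong pair fewer. So at some node, $D^\star$ meets all sets in $\mathcal F(X)$.
\end{proof}

The overhead in Theorem~\ref{thm:hs}(ii) is $2^{o(d)}$ whenever $k=o(\sqrt{d/\log d})$. For fixed $k$ we obtain the following.

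\begin{cor}\label{cor:fixed}
Let $k$ be fixed.
\begin{enumerate}
\item[(i)] For every $c\ge1$, \MLCE\ can be solved in time $c^d$ times a polynomial in the input size if and only if $(2k+2)$-\HS\ can.
\item[(ii)] If \textsc{3-SAT} has a deterministic algorithm that is subexponential in the number of variables, then \MLCE\ can be solved in $2^{o(d)}+(d+1)^{O(1)}s$ time.
\end{enumerate}
\end{cor}

\begin{proof}
Part~(i) is immediate from Theorem~\ref{thm:hs}. Under the premise of~(ii), Kundu et al.~\cite[Theorem~1.1]{KPSXZ} solve $r$-\HS, for every fixed $r$, in time $2^{o(d)}$ times a polynomial in the input size. Apply their algorithm to the instances from Theorem~\ref{thm:hs}(ii).
\end{proof}

\section{Lower Bounds for \MLCE}\label{sec:lower}

We now let $k$ grow and examine the two exponential factors in Theorem~\ref{thm:main}. As usual, $o(x)$ stands for $x/g(x)$, where $g\ge1$ is a computable, nondecreasing, and unbounded function. In particular, the $o(d)$ below does not depend on $k$, unlike the one in Corollary~\ref{cor:fixed}. For CNF formulas, $\nu$ is the number of variables and $m$ is the number of clauses.

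\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(i)] If \MLCE\ can be solved in $2^{o(k)}s^{O(1)}$ time for $d=0$, or in $2^{O(k)+o(d)}s^{O(1)}$ time in general, then $\FPT=\Wone$.
\item[(ii)] If \MLCE\ can be solved in $2^{O(k+d)}s^{O(1)}$ time, then for every fixed $\varepsilon>0$, CNF-SAT can be solved in $2^{\varepsilon\nu}(\nu+m)^{O(1)}$ time.
\item[(iii)] If \MLCE\ with $k=2d$ can be solved in $d^{o(d)}s^{O(1)}$ time, then a clique of size $t$ in a graph with $t^2$ vertices can be detected in $t^{o(t)}$ time.
\item[(iv)] If \MLCE\ can be solved in $2^{O(k)}(k+2)^{(1-\varepsilon)d}s^{O(1)}$ time for some $\varepsilon\in(0,1)$, then CNF-SAT with at most $\nu^{\varepsilon/4}$ literals per clause can be solved in $2^{(1-\varepsilon/2)\nu}(\nu+m)^{O(1)}$ time.
\end{enumerate}
\end{theorem}

The conclusion of~(ii) contradicts the hypothesis that CNF-SAT has no $2^{(1-\varepsilon)\nu}m^{O(1)}$-time algorithm~\cite{CDL}. This hypothesis is left open by the recent algorithms for bounded clause width~\cite{MIT}. The conclusion of~(iii) contradicts the $k\times k$-\textsc{Clique} hypothesis advocated by Szeider (see~\cite{pwETH}). We know of no algorithm as in the conclusion of~(iv).

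All four parts use one intermediate problem. A \emph{$(p,q,w)$-system} has $p\ge1$ variables with domain $[q]$, where $q\ge2$, and a list of \emph{conditions}. A condition is a nonempty subset of $[p]\times[q]$ that mentions at most $w\ge1$ variables. An assignment $\sigma\colon[p]\to[q]$ satisfies a condition if the condition contains $(x,\sigma(x))$ for some $x$. The system is \emph{satisfiable} if some assignment satisfies all conditions.

\begin{lemma}\label{lem:system}
A $(p,q,w)$-system can be transformed, in time polynomial in $p$, $q$, $w$, and the number of conditions, into an equivalent instance of \MLCE\ with either
\[
\text{(a)}\quad k=wq\text{ and }d=p,\qquad\text{or}\qquad\text{(b)}\quad k=2pq\text{ and }d=0,
\]
whichever we choose.
\end{lemma}

\begin{proof}
Put $\Omega=[p]\times[q]$. Let $\mathcal S$ consist of the conditions and the rows $\{x\}\times[q]$. A set of at most $p$ elements that meets all rows has exactly one element in each row. Hence the hitting sets of $\mathcal S$ of size at most $p$ are precisely the satisfying assignments. All sets in $\mathcal S$ have size at most $wq$, so Theorem~\ref{thm:hs}(i) gives~(a).

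For~(b), take pairwise disjoint vertex pairs $e_z$ for $z\in\Omega$. For $S\subseteq\Omega$, let $G_S$ be the graph on their endpoints with edge set $\{e_z\mid z\in S\}$. The layers are $G_\emptyset$ with budget $p$, $G_\Omega$ with budget $|\Omega|-p$, and $G_S$ with budget $|S|+p-2$ for each $S\in\mathcal S$. As $d=0$, all layers must be edited into the same graph. The first two layers allow exactly the graphs $G_T$ with $|T|=p$, and these are cluster graphs. We have $|G_S\sd G_T|=|S|+p-2|S\cap T|$, which is within the budget if and only if $T$ meets $S$. All budgets lie between $0$ and $2pq$, so Lemma~\ref{lem:budgets} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We encode first cliques and then formulas as systems.

\step{Cliques.} Suppose that we seek a clique of size $t\ge2$ in a graph with $h\ge2$ vertices. Given $q\ge2$, put $L=\lceil\log_qh\rceil$ and fix a map from $[q]^L$ onto the vertices. Take $t$ blocks of $L$ variables, so that an assignment selects one vertex per block. For each two blocks and each assignment $\tau$ to their variables that selects equal or nonadjacent vertices, add the condition $\{(x,a)\mid x\text{ is in one of the two blocks},\ a\ne\tau(x)\}$. This is a $(tL,q,2L)$-system with at most $t^2q^2h^2$ conditions. It is satisfiable if and only if the clique exists.

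For~(i), take $q=2$. Lemma~\ref{lem:system}(b) gives $k=4tL$ and $d=0$, and Lemma~\ref{lem:system}(a) gives $k=4L$ and $d=tL$. Note that $2^L\le2h$. So either assumed algorithm solves \textsc{Clique} in $2^{x/g(x)}(th)^{O(1)}$ time, for some $x\le4tL$. If $g(x)\ge t$, then $2^{x/g(x)}\le(2h)^4$. Otherwise $x$ is bounded by a computable function of $t$. Thus \textsc{Clique} is fixed-parameter tractable, which means $\FPT=\Wone$.

For~(iii), we have $h=t^2$ and take $q=t$, so that $L=2$. Lemma~\ref{lem:system}(a) gives $k=4t$, $d=2t$, and $s=t^{O(1)}$.

\step{Formulas.} Consider a CNF formula with at most $w$ literals per clause and no empty clause. Given $f\ge1$, split its variables into $\lceil\nu/f\rceil$ blocks of $f$ variables, adding unused variables if necessary. View each block as one variable with $q=2^f$ values. A clause becomes the condition that lists the block values satisfying it. Lemma~\ref{lem:system}(a) yields an equivalent instance with
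\[
k=w\,2^f\qquad\text{and}\qquad d=\lceil\nu/f\rceil .
\]

For~(iv), we may assume that $\nu$ is large. Take $w=\lfloor\nu^{\varepsilon/4}\rfloor$ and $f=\lfloor(1-\varepsilon/2)\log_2\nu\rfloor$. Then $k\le\nu^{1-\varepsilon/4}$ and $k+2\le\nu$, so
\[
2^{O(k)}(k+2)^{(1-\varepsilon)d}\le2^{\left(\frac{1-\varepsilon}{1-\varepsilon/2}+o(1)\right)\nu}.
\]
The claim follows from $(1-\varepsilon)/(1-\varepsilon/2)<1-\varepsilon/2$.

For~(ii), let the assumed running time be $2^{a(k+d)}s^{O(1)}$ with $a\ge1$. Put $f=\lceil2a/\varepsilon\rceil$, $\gamma=\varepsilon/(2a2^f)$, and $w=\lceil\gamma\nu\rceil$. We first reduce the clause width as in~\cite{Schuler}. While some clause has more than $w$ literals on distinct variables, choose $w$ of them and branch. Either replace the clause by these $w$ literals, or set all of them to false and simplify. On any path, the first option occurs at most $m$ times and the second at most $1/\gamma$ times. For fixed $\varepsilon$, we thus obtain polynomially many formulas of width at most $w$, and the input is satisfiable if and only if one of them is. Discard those with an empty clause. Each remaining formula becomes an instance of \MLCE\ of polynomial size with $a(k+d)\le\varepsilon\nu+O(1)$.
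\end{proof}

\section{Conclusion}

The two parameters of \MLCE\ play different roles. The edits cost a factor $2^{O(k)}$, which is optimal up to the constant in the exponent unless $\FPT=\Wone$. The marks cost as much as the elements of a hitting set for sets of size $2k+2$. For fixed $k$ this is an unconditional equivalence. For growing $k$, the evidence that a factor $k^{1-o(1)}$ per mark is needed rests on a hypothesis about CNF-SAT, and we do not know how to derive it from $\FPT\ne\Wone$.

The constant hidden in $2^{O(k)}$ is large, and we have not tried to optimize it. Finding the best base is open even for $d=0$. It would also be interesting to reduce the overhead in Theorem~\ref{thm:hs}(ii) to $2^{O(k)}$, so that every faster algorithm for \HS\ would carry over for all values of $k$ and $d$.

\end{document}
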